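\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3.3cm,bottom=3.3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title[Periodicity of Ruban continued fractions]{A short proof of the periodicity criterion for $\ell$-adic Ruban continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lagrange's theorem fails for the $\ell$-adic continued fractions of Ruban. Capuano, Veneziano and Zannier proved that a quadratic irrational has a periodic expansion exactly when one real embedding is positive on all its complete quotients, and that this can be decided in an explicit number of steps. We give a short proof of their theorem, including the effective part. It uses neither convergents nor a reduction step, and it rests on the monotonicity of the derivative of a quadratic polynomial.
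\end{abstract}

\maketitle

\section{Introduction}

Real quadratic irrationals are characterized by the periodicity of their continued fractions, and one would like to know how much of this survives in $\Q_\ell$. The answer depends on the choice of an $\ell$-adic integral part. We consider the choice of Ruban \cite{Ruban}, for which the partial quotients are non-negative elements of $\Z[1/\ell]$.

The Ruban expansions of rational numbers were described by Laohakosol \cite{Lao} and Wang \cite{Wang}. Ooto \cite{Ooto}, following an argument of de Weger \cite{deW} for Schneider's continued fractions, showed that a quadratic irrational need not have a periodic expansion. The quadratic case was then settled by Capuano, Veneziano and Zannier \cite[Theorem~1.3]{CVZ}. Our purpose is to give a simpler proof of their result, which we state with an explicit constant.

\begin{thm}[Capuano--Veneziano--Zannier]\label{T.main}
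Let $\ell$ be a prime and let $\alpha\in\Q_\ell\setminus\Q$ be a root of a quadratic polynomial $Ax^2+Bx+C\in\Z[x]$. Let $\alpha_0,\alpha_1,\ldots$ be the complete quotients of its Ruban expansion, and put
\[
D:=B^2-4AC,\qquad M:=\max\left(|B|,\bigl\lceil\sqrt{|D|}\,\bigr\rceil\right),\qquad N_\alpha:=2M^3.
\]
\begin{enumerate}
\item[(i)] The expansion is periodic if and only if there is a unique embedding $j:\Q(\alpha)\to\R$ such that $j(\alpha_n)>0$ for all $n\ge0$.
\item[(ii)] Either some $\alpha_n$ with $n\le N_\alpha$ has no positive real embedding, and the expansion is not periodic; or $\alpha_{n_1}=\alpha_{n_2}$ for some $n_1<n_2\le N_\alpha$, and the expansion is periodic.
\end{enumerate}
In particular, a finite algorithm decides periodicity and, in the periodic case, returns the preperiod and the period.
\end{thm}

The proof in \cite{CVZ} writes the complete quotients in a normal form $(b_n+\sqrt\Delta)/(\ell^{f_n}c_n)$. Necessity is derived from the formulae for the convergents and a study of purely periodic expansions. Sufficiency takes two steps, both of which follow the signs of the two real conjugates: a descent shows that the range $|b_n|<\sqrt\Delta$ is reached, and a second argument shows that it is not left. See \cite[Section~3]{Romeo} for an account of this method, and \cite{CMT,BMU} for adaptations of its second step to Browkin's continued fractions. We know of no other published proof.

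\medskip

Our observation is that one need not reach any reduced range. Each $\alpha_n$ is a root of a polynomial $F_n=A_nx^2+B_nx+C_n$ of discriminant $D$, and for a real embedding $j$ the derivative of $F_n$ takes the values
\[
F_n'(0)=B_n,\qquad F_n'(a_n)=B_{n+1},\qquad F_n'(j(\alpha_n))=\pm\sqrt D,
\]
where $a_n$ is the partial quotient. If $j(\alpha_{n+1})>0$, then $a_n$ lies between $0$ and $j(\alpha_n)$. So $B_{n+1}$ lies between $B_n$ and $\pm\sqrt D$, and the $B_n$ are bounded from the start. This replaces both steps. Necessity is read off from the same sequence $B_n$, and the only $\ell$-adic fact needed about the $F_n$, their integrality, follows from Taylor's formula.

The other ingredients have precedents. Proofs of Lagrange's theorem which avoid the convergents go back at least to Ballieu; see Perron \cite{Perron}, and also Northshield \cite{North}. The polynomials $F_n$, and the idea of forcing sign changes of $A_n$ through the monotonicity of $B_n$, are taken from Steinig's proof \cite{Steinig} in the real case, for which we claim nothing new. De Weger and Ooto also exclude periodicity by monotonicity. Implication \eqref{E.back} below is the contrapositive of \cite[Lemma~6.6]{CVZ}, and we conclude by the pigeonhole principle, as that paper does.

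\medskip

The proof is given in Sections~\ref{S.general}--\ref{S.criterion} and uses no result from these works. Section~\ref{S.constant} is a complement, not needed for Theorem~\ref{T.main}: it shows that the same method also yields a constant smaller than the optimized one of \cite{CVZ}.

\section{General properties of Ruban continued fractions}\label{S.general}

For $x\in\Q_\ell$, let $\lfloor x\rfloor_\ell$ be the element of $\Z[1/\ell]\cap[0,\ell)$ congruent to $x$ modulo $\ell\Z_\ell$. The \emph{partial quotients} $a_n$ and the \emph{complete quotients} $\alpha_n$ of an irrational $\alpha\in\Q_\ell$ are defined by
\[
\alpha_0=\alpha,\qquad a_n=\lfloor\alpha_n\rfloor_\ell,\qquad \alpha_n=a_n+\frac1{\alpha_{n+1}}.
\]
Every $\alpha_n$ generates $\Q(\alpha)$. For $n\ge1$ we have $|\alpha_n|_\ell\ge\ell$, and hence $a_n>0$. For any embedding $j:\Q(\alpha)\to\R$ and any $n\ge0$, the last equation gives
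\begin{equation}\label{E.back}
j(\alpha_{n+1})>0\quad\Longrightarrow\quad j(\alpha_n)>a_n\ge0.
\end{equation}

The expansion is \emph{periodic} if the sequence $(a_n)$ is eventually periodic. This happens if and only if $\alpha_{n_1}=\alpha_{n_2}$ for some $n_1<n_2$, because a number and its sequence of partial quotients determine each other. Indeed, if $\beta$ and $\gamma$ have the same partial quotients, then $\beta-\gamma=(\gamma_1-\beta_1)/(\beta_1\gamma_1)$, and by iteration $|\beta-\gamma|_\ell\le\ell^{-2n}|\beta_n-\gamma_n|_\ell<\ell^{-2n}$ for all $n$.

\section{About the equations of the complete quotients}\label{S.equations}

Let $\alpha$ be as in Theorem~\ref{T.main} and put $\delta:=2A\alpha+B$. Then $\delta$ is irrational and $\delta^2=D$, so $\delta\in\Z_\ell$. Starting from $F_0:=Ax^2+Bx+C$, we define $F_n=A_nx^2+B_nx+C_n$ by
\[
F_{n+1}(x):=x^2F_n\left(a_n+\frac1x\right).
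\]
Thus $F_n(\alpha_n)=0$ for all $n$, and
\begin{equation}\label{E.rec}
A_{n+1}=F_n(a_n),\qquad B_{n+1}=F_n'(a_n)=B_n+2a_nA_n,\qquad C_{n+1}=A_n.
\end{equation}
We pass from $F_n$ to $F_{n+1}$ by translating the variable and reversing the coefficients, and neither operation changes the discriminant. Together with the quadratic formula, this gives
\begin{equation}\label{E.disc}
B_n^2-4A_nC_n=D,\qquad F_n'(\alpha_n)=2A_n\alpha_n+B_n=\pm\delta.
\end{equation}
Since $D$ is not a square in $\Q$, we have $A_nC_n\ne0$.

\begin{lem}\label{L.int}
All the $F_n$ have integer coefficients.
\end{lem}

\begin{proof}
The coefficients lie in $\Z[1/\ell]$ by \eqref{E.rec}. Suppose that $A_n\in\Z$, and put $\varepsilon:=a_n-\alpha_n\in\ell\Z_\ell$. Taylor's formula at $\alpha_n$ turns \eqref{E.rec} into
\begin{equation}\label{E.taylor}
A_{n+1}=\pm\delta\varepsilon+A_n\varepsilon^2,\qquad B_{n+1}=\pm\delta+2A_n\varepsilon,\qquad C_{n+1}=A_n.
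\end{equation}
So these three numbers lie in $\Z_\ell\cap\Z[1/\ell]=\Z$, and we conclude by induction.
\end{proof}

\section{The criterion for periodicity: Theorem~\ref{T.main}}\label{S.criterion}

We begin with the necessity of the condition.

\begin{prop}\label{P.nec}
If the expansion of $\alpha$ is periodic, then exactly one embedding $\Q(\alpha)\to\R$ is positive on all the $\alpha_n$.
\end{prop}

\begin{proof}
By the second formula in \eqref{E.disc}, the irrational number $\alpha_n$ determines $(A_n,B_n)$ up to sign. Hence the sequence $(B_n)$ takes finitely many values, and it cannot be eventually strictly monotone. As $B_{n+1}-B_n=2a_nA_n$, with $a_n>0$ for $n\ge1$, the $A_n$ change sign infinitely often.

Thus $A_nC_n=A_nA_{n-1}<0$ for infinitely many $n$. For these $n$ the roots of $F_n$ are real and of opposite signs; so $\Q(\alpha)$ has two real embeddings, exactly one of which is positive on $\alpha_n$. This gives uniqueness. Moreover one of the two embeddings is positive on infinitely many $\alpha_n$, and hence on all of them by \eqref{E.back}.
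\end{proof}

We prove the converse directly in effective form.

\begin{prop}\label{P.suff}
Let $N=N_\alpha$. If $j(\alpha_N)>0$ for some embedding $j:\Q(\alpha)\to\R$, then two of $\alpha_0,\ldots,\alpha_N$ are equal.
\end{prop}

\begin{proof}
Note that $D=j(\delta)^2>0$. By \eqref{E.back}, we have $0\le a_n<j(\alpha_n)$ for all $n<N$. The function $F_n'$ has degree one, so it is monotone on $\R$, and therefore
\begin{equation}\label{E.between}
B_{n+1}=F_n'(a_n)\quad\text{lies between}\quad F_n'(0)=B_n\quad\text{and}\quad F_n'(j(\alpha_n))=\pm\sqrt D.
\end{equation}
By induction, $|B_n|\le M$ for all $n\le N$. Since $C_n$ is a non-zero integer, it follows that $4|A_n|\le|B_n^2-D|\le M^2$. By \eqref{E.disc}, each of $\alpha_0,\ldots,\alpha_N$ is then of the form
\[
\frac{r+\delta}{2s},\qquad r,s\in\Z,\quad |r|\le M,\quad 1\le|s|\le M^2/4.
\]
There are at most $(2M+1)M^2/2\le N$ such numbers.
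\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}]
The two propositions give the two implications in (i). For (ii), if $\alpha_{N_\alpha}$ has no positive real embedding, the expansion is not periodic by Proposition~\ref{P.nec}; this includes the case $D<0$. Otherwise Proposition~\ref{P.suff} provides the repetition.

The algorithm computes $\alpha_0,\ldots,\alpha_{N_\alpha}$ exactly in $\Q+\Q\delta$. Each step requires finitely many $\ell$-adic digits of $\delta$, which Hensel's lemma supplies. If there is no repetition, the expansion is not periodic. If $\alpha_{n_1}=\alpha_{n_2}$ is the first repetition, the preperiod is $a_0,\ldots,a_{n_1-1}$ and the period is $a_{n_1},\ldots,a_{n_2-1}$.
\end{proof}

\begin{rem}
The inequality $a_n<\ell$ was never used. So (i) and (ii) hold, with the same $N_\alpha$, for any integral part given by a system of non-negative representatives of $\Q_\ell/\ell\Z_\ell$ in $\Z[1/\ell]$.
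\end{rem}

\section{On the size of the constant}\label{S.constant}

The value $2M^3$ was chosen to keep the count short, and it can be lowered. To allow a comparison, we adopt the normalization of \cite{CVZ}. We assume that $\Q(\alpha)$ has a real embedding and that $|\alpha|_\ell\ge1$; the latter holds after at most one step of the expansion. We write
\[
\alpha=\frac{b+\omega}{\ell^fc},\qquad \omega^2=\Delta=\ell^{2h}\tilde\Delta>0,\qquad c\mid\Delta-b^2,
\]
with integers $b,c,\tilde\Delta$ and $f,h\ge0$, and we put $t:=\lfloor\sqrt\Delta\rfloor$. The optimized constant of \cite[Remark~6.8]{CVZ}, in which $h$ is maximal, is
\begin{equation}\label{E.cvz}
\max(h+2,|b|-t)+1+\sum_{i\in\Z,\ i^2<\tilde\Delta}(\tilde\Delta-i^2).
\end{equation}
The strict form of \eqref{E.between} recovers the descent of \cite{CVZ}. We combine it with a count of divisors, as Barbero, Murru and Urani \cite[Section~4]{BMU} do to bound the periods of Browkin expansions. Let $\tau(r)$ be the number of positive divisors of $r$.

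\begin{prop}\label{P.sharp}
With this notation, Proposition~\ref{P.suff} and Theorem~\ref{T.main} also hold with
\[
N_\alpha=m+\sum_{i\in\Z,\ i^2<\tilde\Delta}\tau(\tilde\Delta-i^2),\qquad\text{where } m:=\max(h+1,|b|-t).
\]
\end{prop}

\begin{proof}
Put $k:=\ell^fc$ and start from $F_0:=kx^2-2bx+(b^2-\Delta)/k$, so that $D=4\Delta$ and $\delta=2\omega$. The coefficients of $F_0$ lie in $\Z[1/\ell]$ and $A_0\in\Z$, so the proof of Lemma~\ref{L.int} gives $F_n\in\Z[x]$ for $n\ge1$. In particular all the $B_n$ are even, by \eqref{E.disc}. In \eqref{E.taylor} we have $\delta\in\ell^h\Z_\ell$ and $\varepsilon\in\ell\Z_\ell$. By induction $\ell^{\min(n,h)}$ divides $A_n$, and hence $\ell^{-h}F_n\in\Z[x]$ for $n\ge h+1$.

Let $N=N_\alpha$ and suppose that $j(\alpha_N)>0$. Since $|\alpha|_\ell\ge1$, all the $a_n$ are positive, including $a_0$. So \eqref{E.between} holds with ``strictly between'', and $|B_{n+1}|\le\max(|B_n|-2,\,2t)$ for $n<N$. For $m\le n\le N$ we obtain $|B_n|\le2t<\sqrt D$, so $A_nC_n<0$. For these $n$, therefore,
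\[
\pm\ell^{-h}F_n=ux^2+2ix-w,\qquad u,i,w\in\Z,\quad u,w>0,\quad uw=\tilde\Delta-i^2.
\]
This polynomial determines $\alpha_n$, because $j(\alpha_n)$ is its only positive root. There are $N-m$ such polynomials and $N-m+1$ indices, so two complete quotients coincide.
\end{proof}

Since $\tau(r)\le r$, this constant is always smaller than \eqref{E.cvz}. By the standard estimate $\tau(r)\ll_\eta r^\eta$, the sum in Proposition~\ref{P.sharp} is $O_\eta(\tilde\Delta^{1/2+\eta})$ for every $\eta>0$, whereas the sum in \eqref{E.cvz} has order $\tilde\Delta^{3/2}$.

\end{document}
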